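\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{claim}{Claim}[theorem]
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\C}{\mathbf{C}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}

\title{Resolutions on formal and rigid surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

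\begin{document}

\begin{abstract}
We prove that every coherent sheaf on a quasi-compact and separated rigid analytic space of dimension at most two is a quotient of a vector bundle, and that this fails for a smooth and proper rigid threefold. The positive result holds on formal models. As an application, a proper family of schemes of relative dimension at most two has the resolution property \'etale locally on its base. The method is to cancel the obstructions to lifting a vector bundle by regluing it with unipotent matrices around finitely many points.
\end{abstract}

\maketitle

\section{Introduction}

In 1982, Schuster showed that a compact complex surface has many vector bundles, even when it contains no curves and its only line bundle is the trivial one \cite{Schuster}. One now says that a space has the \emph{resolution property} if each of its coherent sheaves is a quotient of a vector bundle, and his result reads as follows.

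\begin{theorem*}[Schuster]
A compact complex manifold of dimension two has the resolution property.
\end{theorem*}

Voisin proved that very general complex tori of dimension three do not have it \cite{Voisin}. In algebraic geometry, Totaro asked whether the property holds for all separated schemes of finite type, among other objects \cite{Totaro}. The answer is positive for surfaces, by work of Schr\"oer--Vezzosi in the normal case \cite{SV}, of Gross in general \cite{GrossSurf}, and of Mathur for algebraic spaces \cite{Mathur}. In higher dimensions, Mathur and Schr\"oer established the property on the complement of a closed subset of codimension three \cite{MS}.

In this article we settle the non-archimedean form of Schuster's problem. No hypothesis is made on the singularities or on the characteristic, and the space need not be proper.

\begin{maintheorem}\label{MT:rigid}
Let $K$ be a field, complete for a non-trivial non-archimedean absolute value. A quasi-compact and separated rigid analytic space over $K$ of dimension at most two has the resolution property.
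\end{maintheorem}

In particular, on a smooth space of this kind every coherent sheaf has a resolution of length two by vector bundles. The bound on the dimension is sharp, as we show by adapting Voisin's example.

\begin{maintheorem}\label{MT:threefold}
There is a smooth and proper rigid analytic threefold over $\C((t))$ with a point whose ideal sheaf is not a quotient of a vector bundle.
\end{maintheorem}

Our method also answers Totaro's question for a class of schemes of unbounded dimension and with arbitrary singularities.

\begin{maintheorem}\label{MT:families}
Let $X\to S$ be a proper morphism of schemes of finite presentation, and let $s\in S$ be a point with $\dim X_s\le 2$. Then $s$ has an affine \'etale neighborhood $S'$, with trivial residue field extension, such that $X\times_S S'$ has the resolution property. In particular, if $S$ is local and henselian with closed point $s$, then $X$ has the resolution property.
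\end{maintheorem}

Here $X\to S$ need not be flat, and $X_s$ need not be projective. We do not know whether the \'etale localization can be removed.

Theorems \ref{MT:rigid} and \ref{MT:families} are deduced from a statement about formal schemes, of which the following is the noetherian case (see Theorem \ref{T:formal}).

\begin{maintheorem}\label{MT:formal}
Let $\fX$ be a separated adic formal scheme of finite type over a complete noetherian local ring. If its closed fiber has dimension at most two, then $\fX$ has the resolution property.
\end{maintheorem}

Gross's theorem provides a surjection from a vector bundle on the closed fiber. Lifting it meets infinitely many obstructions in $H^2$, and there may be no line bundle on $\fX$ with which to twist them away. We therefore remove a finite set of points, after which the obstructions vanish. Around each deleted point we allow the lift to be glued by a matrix
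\[
 1+\frac{w\otimes\lambda}{fg},\qquad \lambda(w)=0,
\]
where $f$ and $g$ cut out the point, the covector $\lambda$ is fixed, and the vector $w$ varies. We show that one choice of points and denominators is enough for all orders. An extension of the lift by $\cO^{\oplus2}$ then becomes a vector bundle across the points.

Two classical ideas enter here. The first is that singularities at general points of a surface remove obstructions to deforming a sheaf; see Artamkin \cite{Artamkin}, and compare de Jong's elementary transformations of Azumaya algebras \cite{deJong}. The second is Serre's construction with its Cayley--Bacharach condition \cite{GH}.

\section{Vector bundles, formal schemes, and the resolution property}

We fix our conventions and collect the known results that we use. A \emph{vector bundle} is a locally free sheaf of finite constant rank. A quasi-compact and quasi-separated scheme has the resolution property if every quasi-coherent sheaf of finite type is a quotient of a vector bundle.

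\begin{theorem}[{Totaro, Gross \cite[Thm.~1.1]{GrossTens}}]\label{T:totaro-gross}
A quasi-compact and quasi-separated scheme has the resolution property if and only if it carries a vector bundle whose frame bundle is quasi-affine.
\end{theorem}

It follows that if $Y$ has the resolution property and $X\to Y$ is affine, then $X$ has it too.

\begin{definition}
A \emph{surface} over a zero-dimensional local ring $R_0$ is a separated $R_0$-scheme of finite presentation and of dimension at most two.
\end{definition}

We do not assume that $R_0$ is noetherian. The topological space of a surface is that of its fiber over the residue field, so it is noetherian. By Grothendieck's vanishing theorem, $H^2$ is a right exact functor on abelian sheaves on a surface. It commutes with direct sums, and it vanishes on sheaves supported on a closed subset of dimension at most one.

\begin{lemma}\label{L:descend}
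Let $X$ be a surface over $R_0$. Then $X\simeq Y\otimes_B R_0$ for a surface $Y$ over an artinian local subring $B\subseteq R_0$. Moreover, $X$ has the resolution property.
\end{lemma}

\begin{proof}
The maximal ideal of $R_0$ consists of nilpotent elements. Localizing a finitely generated subring of $R_0$ at its intersection with this ideal therefore gives an artinian local subring, and $R_0$ is the filtered union of these. The first claim follows by a standard limit argument. The scheme $Y$ is separated, excellent and of dimension at most two, so it has the resolution property (see \cite[Thm.~5.2]{GrossSurf} and \cite{MS}). Finally, $X\to Y$ is affine.
\end{proof}

\begin{definition}\label{D:formal}
Let $(A,I)$ be one of the following pairs:
\begin{enumerate}
\item[(i)] a complete noetherian local ring and its maximal ideal;
\item[(ii)] the valuation ring of a field $K$ as in Theorem \ref{MT:rigid} and an ideal $(\pi)$ with $0<|\pi|<1$.
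\end{enumerate}
For an $I$-adic formal scheme $\fX$ over $A$, put $X_n=\fX\otimes_A A/I^{n+1}$. We call $\fX$ a \emph{formal surface} if it is topologically of finite presentation, $X_0$ is a surface over $A/I$, and, in case (ii), $\cO_\fX$ has no $\pi$-torsion.
\end{definition}

The schemes $X_n$ share one topological space, and we use the same symbol for an open subset of any of them. Given a coherent sheaf $F$ on $\fX$, we write $F_n=F/I^{n+1}F$. A compatible system of vector bundles $W_n$ on the $X_n$ and surjections $W_n\to F_n$ defines a vector bundle $W$ on $\fX$ and a surjection $W\to F$.

\section{Lichtenbaum's Theorem}

We need to represent classes in $H^2$ of a surface by fractions with a fixed denominator. The starting point is the following result, proved in this generality by Kleiman \cite{Kleiman}.

\begin{theorem}[Lichtenbaum]\label{T:lichtenbaum}
Let $Y$ be a separated scheme of finite type over a field, of dimension at most $d$. If $Y$ has no proper irreducible component of dimension $d$, then $H^d(Y,G)=0$ for every quasi-coherent sheaf $G$.
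\end{theorem}

For the rest of this section, $X$ is a surface over $R_0$ and $R$ is an $R_0$-algebra. We write $\cO_R=\cO_X\otimes_{R_0}R$. A finite set of closed points of $X$ is \emph{full} if it meets every two-dimensional irreducible component.

\begin{lemma}\label{L:top}
\leavevmode
\begin{enumerate}
\item If $Z\subseteq X$ is full, then $H^2(X\setminus Z,G)=0$ for every quasi-coherent sheaf $G$.
\item If $G$ is a quasi-coherent $\cO_R$-module of finite type, then $H^2(X,G)$ is a finitely generated $R$-module.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1): since $X$ is separated, $X\setminus Z$ has no proper component of dimension two. Write $X\setminus Z=Y\otimes_BR_0$ as in Lemma \ref{L:descend}. Then $Y$ has no such component either. Push $G$ forward along the affine morphism to $Y$, filter it by the powers of the maximal ideal of $B$, and apply Theorem \ref{T:lichtenbaum}.

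For (2): now write $X=Y\otimes_BR_0$ and push $G$ forward to $Y$. There it is the union of its coherent subsheaves. As it is of finite type over $\cO_Y\otimes_BR$, it is a quotient of $G'\otimes_BR$ for some coherent $G'$. By right exactness, $H^2(X,G)$ is a quotient of
\[
 H^2(Y,G'\otimes_BR)=H^2(Y,G')\otimes_BR.
\]
Choose a proper $B$-scheme $\overline Y$ containing $Y$ as a dense open subscheme, and a coherent extension $\overline G$ of $G'$. Cohomology with supports on $\overline Y$ vanishes above degree two \cite[Prop.~1.12]{Hartshorne}. Hence $H^2(Y,G')$ is a quotient of the finite $B$-module $H^2(\overline Y,\overline G)$.
\end{proof}

Let $Z$ be full and put $X^\circ=X\setminus Z$. A \emph{chart} at $z\in Z$ consists of an affine open $U_z$ with $U_z\cap Z=\{z\}$ and functions $f_z,g_z$ on $U_z$ whose only common zero is $z$. Charts exist, and can be taken arbitrarily small, because the local rings of $X_{\mathrm{red}}$ are noetherian of dimension at most two. Put $U_z^\circ=U_z\setminus\{z\}=D(f_z)\cup D(g_z)$.

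Let $G$ be quasi-coherent. Since $U_z$ is affine, $H^2_z(X,G)=H^1(U^\circ_z,G)$. Lemma \ref{L:top}(1) thus gives an exact sequence
\begin{equation}\label{E:supports}
 H^1(X^\circ,G)\longrightarrow\bigoplus_{z\in Z}H^1(U_z^\circ,G)\xrightarrow{\ \partial\ }H^2(X,G)\longrightarrow0 .
\end{equation}
Each element of $H^1(U^\circ_z,G)$ is a \v{C}ech class $[v/(f_zg_z)^m]$ with $v\in\Gamma(U_z,G)$ and $m\ge1$.

\begin{proposition}\label{P:fractions}
Let $G$ be a quasi-coherent $\cO_R$-module and let $\Omega\subseteq X$ be a dense open subset. Suppose that $G|_\Omega=G_1+\dots+G_l$ for quasi-coherent $\cO_R$-submodules $G_i$ of finite type. Let $Z_1,\dots,Z_l\subseteq\Omega$ be disjoint full sets, and fix charts contained in $\Omega$ at the points of their union. Then for all sufficiently large $m$ the map
\[
 \bigoplus_{i=1}^l\bigoplus_{z\in Z_i}\Gamma(U_z,G_i)\longrightarrow H^2(X,G),\qquad (v_z)\longmapsto\sum_z\partial\bigl[v_z/(f_zg_z)^m\bigr],
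\]
is surjective.
\end{proposition}

\begin{proof}
Extend $G_i$ to a quasi-coherent $\cO_R$-submodule $G_i'\subseteq G$ of finite type, by applying \cite[Tag 01PF]{Stacks} on $X\otimes_{R_0}R$. The cokernel of $\bigoplus G_i'\to G$ is supported on $X\setminus\Omega$, which has dimension at most one. So $\bigoplus H^2(X,G_i')\to H^2(X,G)$ is surjective.

Let $H_{i,m}\subseteq H^2(X,G'_i)$ consist of the sums $\sum_{z\in Z_i}\partial[v_z/(f_zg_z)^m]$ with $v_z\in\Gamma(U_z,G_i)$. These are $R$-submodules that increase with $m$. By \eqref{E:supports} for the full set $Z_i$, their union is $H^2(X,G_i')$. This module is finitely generated by Lemma \ref{L:top}(2), so it equals $H_{i,m}$ for large $m$.
\end{proof}

\section{Unipotent gluing}

We first describe the two ingredients of the construction: a local model, and a deformation problem. The local model is Serre's construction written in coordinates.

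\begin{example}\label{E:serre}
Let $U$ be a scheme, let $f,g\in\Gamma(U,\cO_U)$, and put $U^\circ=D(f)\cup D(g)$. For a vector bundle $N$ on $U$ and a section $w$ of $N$, define
\[
 S(w)=\coker\bigl(\cO_U\xrightarrow{(g,-f,w)}\cO_U\oplus\cO_U\oplus N\bigr).
\]
Its formation commutes with base change, and it has the following properties.
\begin{enumerate}
\item If $w$ vanishes nowhere, then $S(w)$ is a vector bundle on $U$.
\item A map $\psi\colon N\to F$ with $\psi(w)=0$ extends to a map $S(w)\to F$ that is zero on $\cO_U\oplus\cO_U$.
\item On $D(f)$ we have $S(w)=\cO u_f\oplus N$ with $u_f=(1/f,0,0)$. On $D(g)$ we have $S(w)=\cO u_g\oplus N$ with $u_g=(0,1/g,0)$. On $D(fg)$ we have $u_g=u_f+w/fg$.
\end{enumerate}
Let $u$ be a symbol and let $\lambda\colon\cO u\oplus N\to\cO$ be the first coordinate. By (3), $S(w)|_{U^\circ}$ is obtained by gluing two copies of $\cO u\oplus N$ by the automorphism $1+(w\otimes\lambda)/fg$. In particular, its determinant is identified with $\det(\cO u\oplus N)$, and $S(0)|_{U^\circ}=\cO u\oplus N$.

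If $c\in\Gamma(U,\cO_U)$, we can apply the construction to the section $(w,c)$ of $N\oplus\cO_U$. On $U^\circ$ this gives an extension
\begin{equation}\label{E:model}
 0\longrightarrow\cO\longrightarrow S(w,c)\longrightarrow S(w)\longrightarrow0 .
\end{equation}
The decompositions in (3) split it over $D(f)$ and over $D(g)$, and the two splittings differ by $c\lambda/fg$.
\end{example}

Now let $\fX$ be a formal surface over $(A,I)$ and let $F$ be a coherent sheaf on it. In case (ii) of Definition \ref{D:formal}, assume that $F$ has no $\pi$-torsion.

\begin{definition}
A \emph{triple} on an open subset of $X_n$ consists of a vector bundle $V$, a trivialization $\delta$ of $\det V$, and a surjection $\phi\colon V\to F_n$.
\end{definition}

By Lemma \ref{L:descend}, there is a vector bundle $E$ on $X_0$ with a surjection to $F_0$. Put
\[
 V_0=\cO e_0\oplus\cO e_1\oplus E\oplus(\det E)^{-1},
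\]
and extend the surjection by zero on the new summands. This gives a triple $(V_0,\delta_0,\phi_0)$ on $X_0$ with $\phi_0(e_0)=\phi_0(e_1)=0$, which we fix.

For $n\ge0$, let $J_n=I^n\cO_{X_n}$ and $Q_n=I^nF_n$. These are quasi-coherent sheaves on $X_0$, and $\phi_0$ induces a surjection $V_0\otimes J_n\to Q_n$. Define
\[
 \cK_n=\ker(V_0\otimes J_n\to Q_n),\qquad
 \cA_n=\ker(\tr\colon\cK_n\otimes V_0^\vee\to J_n).
\]
Note that $\cK_n$ contains $e_0\otimes J_n$ and $e_1\otimes J_n$.

\begin{lemma}\label{L:gerbe}
Let $n\ge1$, and let $(V,\delta,\phi)$ be a triple on an open subset $U$ of $X_{n-1}$ that lifts $(V_0,\delta_0,\phi_0)|_U$. Its lifts to $X_n$ form a gerbe on $U$ banded by $\cA_n$. Thus a lift exists if $H^2(U,\cA_n)=0$, and whenever a lift exists, the isomorphism classes of lifts form a torsor under $H^1(U,\cA_n)$.
\end{lemma}

\begin{proof}
On an affine open where $V$ is free, the three data can be lifted separately. An automorphism of a lifted bundle that reduces to the identity has the form $1+\theta$ with $\theta\colon V_0\to V_0\otimes J_n$. It preserves the surjection if and only if $\theta$ takes values in $\cK_n$. It preserves the trivialization if and only if $\tr\theta=0$. So the automorphism sheaf of a lift is canonically $\cA_n$.

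It remains to see that two lifts are locally isomorphic. Locally we may identify their bundles. The surjections then differ by a map $V_0\to Q_n$. This lifts locally to a map $\theta\colon V_0\to V_0\otimes J_n$, and by applying $1+\theta$ we can make them equal. The trivializations now differ by a factor $1+j$, with $j$ a section of $J_n$. Choose a covector $\epsilon$ with $\epsilon(e_0)=1$. The automorphism $1+j\,e_0\otimes\epsilon$ has determinant $1+j$ and preserves the surjection.
\end{proof}

Let $R=\bigoplus_{n\ge0}I^n/I^{n+1}$, and let $J$, $\cK$ and $\cA$ be the direct sums of the $J_n$, $\cK_n$ and $\cA_n$. They are graded quasi-coherent modules over $\cO_R=\cO_{X_0}\otimes_{A/I}R$. For a local section $\lambda$ of $V_0^\vee$, write $\cK^\lambda=\ker(\lambda\colon\cK\to J)$. Then $\cK^\lambda\otimes\lambda\subseteq\cA$.

\begin{lemma}\label{L:span}
There is a dense open subset $\Omega\subseteq X_0$ and a finite set $\Lambda\subseteq\Gamma(\Omega,V_0^\vee)$ such that:
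\begin{enumerate}
\item for each $\lambda\in\Lambda$ there is a $u_\lambda\in\{e_0,e_1\}$ with $\lambda(u_\lambda)=1$;
\item $\cA|_\Omega=\sum_{\lambda\in\Lambda}\cK^\lambda\otimes\lambda$ and $(J\otimes V_0^\vee)|_\Omega=\sum_{\lambda\in\Lambda}J\otimes\lambda$;
\item the $\cO_R$-modules $J$ and $\cK^\lambda$, for $\lambda\in\Lambda$, are of finite type.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\Omega$ so that $e_0,e_1$ extend to a basis $e_0,\dots,e_r$ of $V_0|_\Omega$, with dual basis $\epsilon_0,\dots,\epsilon_r$. Put
\[
 \mu_1=\epsilon_1,\qquad\mu_i=\epsilon_1+\epsilon_i\ \ (i\ge2),\qquad
 \lambda_0=\epsilon_0,\qquad\lambda_i=\epsilon_0+\mu_i\ \ (i\ge1),
\]
and let $\Lambda$ consist of all the $\lambda_i$ and $\mu_i$. Then (1) holds because $\lambda_i(e_0)=1$ and $\mu_i(e_1)=1$.

For (2): the $\lambda_i$ form a basis, which gives the second equality. Write a local section of $\cA|_\Omega$ as $\theta=\sum_{i=0}^rk_i\otimes\lambda_i$ with $k_i$ in $\cK$, and put $a_i=\lambda_i(k_i)$. Since $\sum a_i=\tr\theta=0$, we have
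\[
 \theta=\sum_{i=0}^r(k_i-a_ie_0)\otimes\lambda_i+\sum_{i=1}^ra_ie_0\otimes\mu_i .
\]
Here $k_i-a_ie_0$ lies in $\cK^{\lambda_i}$ and $a_ie_0$ lies in $\cK^{\mu_i}$.

For (3): the module $J$ is a quotient of $\cO_R$. On $\Omega$ we have $\cK=(u_\lambda\otimes J)\oplus\cK^\lambda$, so it is enough to show that $\cK$ is of finite type. In case (i), the ring $R$ is noetherian and $\cK\subseteq V_0\otimes J$. In case (ii), the absence of $\pi$-torsion gives $\cK=\cK_0\otimes_{A/I}R$, and $\cK_0$ is of finite type because $F_0$ is finitely presented.
\end{proof}

We can now prove our main result. Its case (i) is Theorem \ref{MT:formal}.

\begin{theorem}\label{T:formal}
Let $F$ be a coherent sheaf on a formal surface $\fX$. In case \textup{(ii)} of Definition \ref{D:formal}, assume that $F$ has no $\pi$-torsion. Then $F$ is a quotient of a vector bundle.
\end{theorem}

\begin{proof}
We keep the notation above. Each two-dimensional component of $X_0$ has infinitely many closed points in $\Omega$. We may therefore choose pairwise disjoint full sets $Z^i_\lambda\subseteq\Omega$, for $\lambda\in\Lambda$ and $i=1,2$. Put
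\[
 Z^i=\bigcup_{\lambda\in\Lambda} Z^i_\lambda,\qquad Z=Z^1\cup Z^2,\qquad X^\circ=X_0\setminus Z.
\]
For $z\in Z^i_\lambda$, write $\lambda_z=\lambda$ and $u_z=u_\lambda$. Choose a chart $(U_z,f_z,g_z)$ at each $z\in Z$, such that $U_z\subseteq\Omega$ and $\ker\lambda_z$ is free on $U_z$.

Apply Proposition \ref{P:fractions} to the two sums in Lemma \ref{L:span}(2), and replace the $f_z$ and $g_z$ by large powers. Taking graded pieces, we find that for \emph{every} $n\ge0$ and for $i=1,2$, the maps
\begin{align}
 \bigoplus_{z\in Z^i}\Gamma(U_z,\cK_n^{\lambda_z})&\longrightarrow H^2(X_0,\cA_n),
 &(v_z)&\longmapsto\sum_z\partial\Bigl[\frac{v_z\otimes\lambda_z}{f_zg_z}\Bigr],\label{E:onto1}\\
 \bigoplus_{z\in Z^i}\Gamma(U_z,J_n)&\longrightarrow H^2(X_0,J_n\otimes V_0^\vee),
 &(j_z)&\longmapsto\sum_z\partial\Bigl[\frac{j_z\otimes\lambda_z}{f_zg_z}\Bigr],\label{E:onto2}
\end{align}
are surjective.

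On $U_z$ we have $V_0=\cO u_z\oplus\ker\lambda_z$. As $U_z$ is affine, we can choose the following lifts to the corresponding open subset of $\fX$:
\begin{itemize}
\item lifts of $f_z$ and $g_z$, denoted by the same letters;
\item a free module $N_z$ lifting $\ker\lambda_z$;
\item a map $\psi_z\colon N_z\to F$ lifting the restriction of $\phi_0$;
\item a trivialization of $\det(\cO u_z\oplus N_z)$ lifting $\delta_0$.
\end{itemize}
The map $\psi_z$ is surjective, since $\phi_0$ is surjective and $\phi_0(u_z)=0$.

Call a section $w$ of $N_z/I^{n+1}N_z$ over $U_z$ \emph{admissible} if $\psi_z(w)=0$ and $w\equiv0$ modulo $I$. For such a $w$, Example \ref{E:serre} makes $S(w)$ a triple on $U_z^\circ\subseteq X_n$ that lifts $(V_0,\delta_0,\phi_0)$. For $n\ge1$, there is an exact sequence
\[
 0\longrightarrow\cK_n^{\lambda_z}\longrightarrow\ker\lambda_z\otimes J_n\xrightarrow{\ \psi_z\ }Q_n\longrightarrow0
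\]
on the affine open $U_z$. Hence an admissible section on $X_{n-1}$ has admissible lifts to $X_n$, and these form a torsor under $\Gamma(U_z,\cK_n^{\lambda_z})$.

\begin{claim}\label{C:triple}
There is a compatible system, indexed by $n\ge0$, of triples $V_n$ on $X^\circ\subseteq X_n$ lifting $V_0$, admissible sections $w_{z,n}$, and isomorphisms of triples $V_n|_{U^\circ_z}\simeq S(w_{z,n})|_{U_z^\circ}$ for $z\in Z$.
\end{claim}

\begin{proof}
\renewcommand{\qedsymbol}{$\blacksquare$}
For $n=0$, take $w_{z,0}=0$. Let $n\ge1$ and suppose that the data on $X_{n-1}$ are given. By Lemmas \ref{L:top}(1) and \ref{L:gerbe}, the triple $V_{n-1}$ has a lift $V'$ on $X^\circ$. Choose admissible lifts $w'_z$ of the $w_{z,n-1}$. Through the given isomorphisms, both $V'|_{U_z^\circ}$ and $S(w'_z)|_{U_z^\circ}$ are lifts of $V_{n-1}|_{U_z^\circ}$. Let $d_z\in H^1(U_z^\circ,\cA_n)$ be their difference.

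Acting on $V'$ by a class in $H^1(X^\circ,\cA_n)$ changes each $d_z$ by the restriction of that class. Adding $v_z\in\Gamma(U_z,\cK_n^{\lambda_z})$ to $w'_z$ multiplies the gluing matrix of $S(w_z')$ by $1+(v_z\otimes\lambda_z)/f_zg_z$. Up to sign, this changes $d_z$ by $[(v_z\otimes\lambda_z)/f_zg_z]$.

By \eqref{E:onto1}, we can choose the $w_z'$ so that $\sum_z\partial d_z=0$. By \eqref{E:supports}, we can then choose $V'$ so that every $d_z$ is zero. This means that the given isomorphisms lift to $X_n$.
\end{proof}

We identify $V_n$ with $S(w_{z,n})$ on $U_z^\circ$ from now on.

\begin{claim}\label{C:extension}
For $i=1,2$, there is a compatible system, indexed by $n\ge0$, of extensions
\[
 0\longrightarrow\cO\longrightarrow W_n^i\longrightarrow V_n\longrightarrow0
\]
on $X^\circ\subseteq X_n$, functions $c^i_{z,n}\in\Gamma(U_z,\cO_{X_n})$, and isomorphisms of extensions $W^i_n\simeq S(w_{z,n},c^i_{z,n})$ on $U_z^\circ$ for $z\in Z$, such that $c^i_{z,0}=1$ for all $z\in Z^i$.
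\end{claim}

\begin{proof}
\renewcommand{\qedsymbol}{$\blacksquare$}
By symmetry we may take $i=1$, and we omit it from the notation. Put $c_{z,0}=1$ for $z\in Z^1$. By \eqref{E:onto2} for $n=0$ and the set $Z^2$, we can choose the $c_{z,0}$ for $z\in Z^2$ so that
\[
 \sum_{z\in Z}\partial\bigl[c_{z,0}\lambda_z/f_zg_z\bigr]=0\quad\text{in }H^2(X_0,V_0^\vee).
\]
By \eqref{E:supports}, the classes of the extensions \eqref{E:model} on the $U_z^\circ$ are then the restrictions of one class in $H^1(X^\circ,V_0^\vee)$. This class defines $W_0$.

Let $n\ge1$ and suppose that the data on $X_{n-1}$ are given. An extension of $V_n$ by $\cO$ is the same as a torsor under $V_n^\vee$, and there is an exact sequence
\[
 0\longrightarrow J_n\otimes V_0^\vee\longrightarrow V_n^\vee\longrightarrow V_{n-1}^\vee\longrightarrow0 .
\]
So the lifts of $W_{n-1}$ to an extension of $V_n$ form a gerbe on $X^\circ$ banded by $J_n\otimes V_0^\vee$. By Lemma \ref{L:top}(1), there is a lift $W'$. Choose lifts $c'_z$ of the $c_{z,n-1}$, and let $d_z\in H^1(U_z^\circ,J_n\otimes V_0^\vee)$ be the difference between $W'$ and $S(w_{z,n},c_z')$.

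Adding $j_z\in\Gamma(U_z,J_n)$ to $c_z'$ changes $d_z$ by $[(j_z\otimes\lambda_z)/f_zg_z]$, up to sign. By \eqref{E:onto2}, we can choose the $c_z'$ so that $\sum_z\partial d_z=0$. By \eqref{E:supports}, we can then choose $W'$ so that every $d_z$ is zero, and the isomorphisms lift.
\end{proof}

On $X^\circ\subseteq X_n$, form the vector bundle $W^1_n\times_{V_n}W^2_n$. It surjects onto $V_n$, hence onto $F_n$. On $U_z^\circ$ it is identified with
\[
 S(w_{z,n},c^1_{z,n},c^2_{z,n}),
\]
the sheaf of Example \ref{E:serre} for a section of $N_z\oplus\cO\oplus\cO$. This sheaf is defined on all of $U_z\subseteq X_n$. It is a vector bundle there, because $c^i_{z,n}$ is a unit when $z\in Z^i$. The map $(\psi_z,0,0)$ kills the section, so it induces a surjection from this bundle to $F_n|_{U_z}$. On $U_z^\circ$, this agrees with the surjection already defined.

For $z\ne z'$ we have $U_z\cap U_{z'}\subseteq X^\circ$. The pieces therefore glue to a vector bundle $W_n$ on $X_n$ with a surjection $W_n\to F_n$. The construction is compatible with reduction from $X_n$ to $X_{n-1}$, and the theorem follows.
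\end{proof}

\section{Applications}

\subsection{Rigid surfaces}

Raynaud's theory of formal models reduces Theorem \ref{MT:rigid} to Theorem \ref{T:formal}.

\begin{proof}[Proof of Theorem \ref{MT:rigid}]
Let $X$ be the rigid space, let $G$ be a coherent sheaf on it, and let $A$ be the valuation ring of $K$, with residue field $k$. There is a quasi-compact admissible formal model $\fX$ of $X$ with a coherent sheaf $F$ whose generic fiber is $G$, and $\fX$ is separated because $X$ is \cite[Thm.~4.1, Props.~4.7 and 5.6]{BL}. The quotient of $F$ by its $\pi$-power torsion is again finitely presented \cite[\S7.3, Thm.~4]{Bosch}, so we may assume that $F$ has no $\pi$-torsion.

We check that $\dim X_0\le2$. Let $\operatorname{Spf}B$ be a non-empty affine open of $\fX$, and let $d=\dim B\otimes_Ak$. A Noether normalization of $B\otimes_Ak$ lifts to a finite map $A\langle T_1,\dots,T_d\rangle\to B$. This map is injective: as $B$ is torsion free, a non-zero element of the kernel could be rescaled to have non-zero reduction. Hence $d=\dim B[1/\pi]\le2$.

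So $\fX$ is a formal surface. By Theorem \ref{T:formal}, $F$ is a quotient of a vector bundle, and we pass to generic fibers.
\end{proof}

\subsection{Proper families of surfaces}

For Theorem \ref{MT:families} we algebraize the formal bundles and then approximate them.

\begin{proof}[Proof of Theorem \ref{MT:families}]
We may assume that $S$ is affine. Then $X\to S$ is the base change of a proper morphism to an affine scheme of finite type over $\mathbf{Z}$, whose fiber over the image of $s$ has the same dimension as $X_s$. The resolution property is preserved by affine base change. So we may assume that $S=\Spec B$ with $B$ of finite type over $\mathbf{Z}$.

Let $A$ be the completed local ring of $S$ at $s$, and let $F$ be a coherent sheaf on $X_A$. By Theorem \ref{MT:formal}, the completion of $F$ along the closed fiber is a quotient of a vector bundle. Grothendieck's existence theorem \cite[Thm.~5.1.4]{EGA} algebraizes this surjection to a map $W\to F$ of coherent sheaves on $X_A$. At the points of the closed fiber, $W$ is locally free and the map is surjective. These are open conditions, so by properness they hold everywhere. Thus $X_A$ has the resolution property.

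By Theorem \ref{T:totaro-gross}, $X_A$ carries a vector bundle with quasi-affine frame bundle. By a limit argument, the same is true of $X_C$ for some finitely generated $B$-subalgebra $C\subseteq A$ \cite[Tag 01Z5]{Stacks}. So $X_C$ has the resolution property.

By Artin's approximation theorem \cite[Thm.~1.10]{Artin}, a system of polynomial equations over $B$ with a solution in $A$ has a solution in the henselization of $\cO_{S,s}$. Hence there is an $S$-morphism $S'\to\Spec C$, where $S'$ is an affine \'etale neighborhood of $s$ with trivial residue field extension. Since $X_{S'}\to X_C$ is affine, $X_{S'}$ has the resolution property.

For the last assertion, such a neighborhood of the closed point of a henselian local scheme has a section, and we base change along it.
\end{proof}

\section{Threefolds}

Voisin's argument for complex tori combines the absence of Hodge classes with the theory of stable sheaves \cite{Voisin}. We follow it on the special fiber of a formal deformation, using Langton's procedure \cite{Langton} to find a semistable reduction.

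Let $X_0$ be a complex abelian threefold with an ample class $H$. Slopes are taken with respect to $H$, and Chern characters are taken in rational cohomology. Put $U=H^{1,0}(X_0)$, so that $H^1(X_0,T_{X_0})=U^\vee\otimes\overline U$. This space acts on $H^{i,i}(X_0)=\bigwedge^iU\otimes\bigwedge^i\overline U$, with values in $H^{i-1,i+1}(X_0)$, by contraction on the first factor and multiplication on the second. For $i=1,2$, no non-zero class is killed by all of $U^\vee\otimes\overline U$. As there are only countably many rational classes, we can choose $\xi\in H^1(X_0,T_{X_0})$ that kills no non-zero rational class of type $(1,1)$ or $(2,2)$.

Deformations of abelian varieties are unobstructed \cite[Thm.~2.2.1]{Oort}. So there is a smooth and proper formal scheme $\fX$ over $\C[[t]]$ with special fiber $X_0$ and Kodaira--Spencer class $\xi$. Let $X$ be its rigid generic fiber.

If a coherent sheaf $G$ on $X_0$ lifts to a sheaf on $X_1$ that is flat over $\C[t]/(t^2)$, then $\xi$ kills each $\ch_i(G)$ \cite[\S4]{BF}. By the choice of $\xi$, such a sheaf satisfies
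\begin{equation}\label{E:chern}
 \ch_1(G)=0\quad\text{and}\quad\ch_2(G)=0 .
\end{equation}

\begin{lemma}\label{L:langton}
Every non-zero vector bundle $V$ on $X$ is the generic fiber of a coherent sheaf $E$ on $\fX$ without $t$-torsion, such that $E_0=E/tE$ is torsion free and slope semistable.
\end{lemma}

\begin{proof}
Let $E^0$ be a reflexive coherent sheaf on $\fX$ with generic fiber $V$. It is locally the kernel of a map of free modules, so it has no $t$-torsion and $E^0_0$ is torsion free. Suppose that the lemma is false. We define $E^n$ inductively. Let $B^n\subseteq E^n_0$ be the maximal destabilizing subsheaf, and put
\[
 G^n=E^n_0/B^n,\qquad E^{n+1}=\ker(E^n\to G^n).
\]
Multiplication by $t$ gives an exact sequence $0\to G^n\to E^{n+1}_0\to B^n\to0$. So $E_0^{n+1}$ is torsion free and the construction continues. By \eqref{E:chern}, each $E^n_0$ has degree zero. Hence $B^n$ has positive degree and $G^n$ has negative degree.

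Every non-zero subsheaf of $G^n$ has slope less than $\mu(B^n)$. Therefore $\mu(B^{n+1})\le\mu(B^n)$, and equality forces $B^{n+1}\cap G^n=0$. These slopes are positive and have bounded denominators, so they are eventually constant. From then on, the maps $B^{n+1}\to B^n$ and $G^n\to G^{n+1}$ are injective, and so the ranks are eventually constant too. For large $n$, the torsion free sheaves $G^n$ thus have the same rank and degree, and form an increasing chain in a common reflexive hull. It follows that $G^n\to G^{n+1}$ is an isomorphism for some $n$.

This map is $t\colon E^n/E^{n+1}\to E^{n+1}/E^{n+2}$. So $E^n/E^{n+2}$ is a flat lift of $G^n$ to $X_1$. By \eqref{E:chern}, $G^n$ has degree zero, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT:threefold}]
Let $V$ be a non-zero vector bundle on $X$ and choose $E$ as in Lemma \ref{L:langton}. We first show that $E_0$ is an iterated extension of numerically trivial line bundles.

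The reflexive hull $M=E_0^{\vee\vee}$ is semistable with $\ch_1(M)=0$. By \eqref{E:chern}, the number $\ch_2(M)\cdot H$ is the degree of the effective one-cycle of $M/E_0$. Bogomolov's inequality gives $\ch_2(M)\cdot H\le0$ \cite[Thm.~7.3.1]{HL}. So this number is zero and $M/E_0$ has finite length.

A semistable reflexive sheaf with $\ch_1\cdot H^2=\ch_2\cdot H=0$ is an iterated extension of stable vector bundles with vanishing Chern classes \cite[Thm.~2]{Simpson}. Such stable bundles come from irreducible unitary representations of the fundamental group \cite{MR}. That group is abelian here, so they are numerically trivial line bundles. Consequently
\[
 \int_{X_0}\ch_3(E_0)=-\operatorname{length}(M/E_0)\le0 .
\]

The derived restriction to $X_0$ of a coherent sheaf killed by a power of $t$ has class zero in $K_0(X_0)$. Hence the class $[E_0]\in K_0(X_0)$ depends only on $V$. The higher cohomology sheaves of the derived dual of $E$ are killed by a power of $t$, because $V$ is locally free. So the class attached to $V^\vee$ is $[E_0]^\vee$. Duality changes the sign of $\ch_3$, and the inequality above also holds for $V^\vee$. We conclude that $E_0=M$, as wanted.

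Now let $\sigma\colon V\to\cO_X$ be a non-zero map. After multiplication by a power of $t$, it comes from a map $E\to\cO_\fX$ with non-zero reduction $\sigma_0$. Consider the first step of the filtration of $E_0$ on which $\sigma_0$ does not vanish. There $\sigma_0$ induces a non-zero map from a numerically trivial line bundle to $\cO_{X_0}$, and such a map is an isomorphism. Hence $\sigma_0$ is surjective, and so is $\sigma$ by Nakayama's lemma. It follows that the ideal sheaf of a point of $X$ is not the image of a vector bundle.
\end{proof}

\end{document}
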